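\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dirac}{\mathcal{H}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\im}{\operatorname{Im}}

\title[Generalized MIT bag models and their zigzag limits]
{A short proof of the convergence of generalized\\ MIT bag models to zigzag Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duran and Mas proved that generalized MIT bag operators tend to zigzag Dirac operators in the strong resolvent sense, and that the resolvents converge in norm once the eigenspace of infinite multiplicity of the limit is projected out. We deduce both theorems, with the optimal rate in the second, from one estimate on one spinor component of the difference of resolvents. The estimate follows from an explicit formula. It replaces the density theorem, the potential theory, and the weak trace theory of the original proofs.
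\end{abstract}

\maketitle

\section{Introduction}

The MIT bag model \cite{Chodos} confines a relativistic particle to a region of space through a boundary condition for the Dirac operator. It belongs to a family $\{\Dirac_\tau\}_{\tau\in\R}$, studied in \cite{AMSV}, whose formal endpoints are the zigzag operators of \cite{Holzmann}. Duran and Mas \cite{DM} determined in which sense these endpoints are attained. This note gives a simpler proof of their result.

\subsection{Generalized MIT bag operators and their zigzag limits}

Let $\Omega\subset\R^3$ be a bounded domain with $C^2$ boundary and outward unit normal $\nu$, and let $m\geq0$. With $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ the Pauli matrices, set
\[
T:=-i\sigma\cdot\nabla
\quad\text{and}\quad
D:=-i\alpha\cdot\nabla+m\beta=\begin{pmatrix}m&T\\T&-m\end{pmatrix}.
\]
These expressions act on distributions in $\Omega$, and they satisfy $T^2=-\Delta$ and $D^2=-\Delta+m^2$. We split a spinor $\varphi:\Omega\to\C^4$ as $\varphi=(u,v)^\intercal$, with $\C^2$-valued upper component $u$ and lower component $v$. The generalized MIT bag operators $\Dirac_\tau$, $\tau\in\R$, and the zigzag operators $\Dirac_{\pm\infty}$ act as $D$ on the domains
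\begin{align*}
\Dom(\Dirac_\tau)&:=\{(u,v)^\intercal\in H^1(\Omega)^4:\ u=-ie^{-\tau}(\sigma\cdot\nu)v\text{ on }\partial\Omega\},\\
\Dom(\Dirac_{+\infty})&:=\{(u,v)^\intercal\in L^2(\Omega)^4:\ u\in H^1_0(\Omega)^2,\ Tv\in L^2(\Omega)^2\},\\
\Dom(\Dirac_{-\infty})&:=\{(u,v)^\intercal\in L^2(\Omega)^4:\ v\in H^1_0(\Omega)^2,\ Tu\in L^2(\Omega)^2\}.
\end{align*}
Since $(\sigma\cdot\nu)^2=1$, the first boundary condition is equivalent to the one written in \cite{AMSV,DM} as $\varphi=i(\sinh\tau-\cosh\tau\,\beta)(\alpha\cdot\nu)\varphi$.

All these operators are self-adjoint in $L^2(\Omega)^4$; see \cite[Proposition 5.15]{BHM} for $\tau\in\R$ and \cite[Theorem 1.1 and Lemma 3.2]{Holzmann} for $\tau=\pm\infty$. This is the only result on Dirac operators that we take from the literature. For $\lambda\in\C\setminus\R$ and $\tau\in\R\cup\{\pm\infty\}$ we write
\[
R_\tau(\lambda):=(\Dirac_\tau-\lambda)^{-1},
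\qquad\text{so that}\quad\|R_\tau(\lambda)\|\leq|\im\lambda|^{-1}.
\]

\subsection{Main results}

Let $P_\pm$ be the orthogonal projection of $L^2(\Omega)^4$ onto $\ker(\Dirac_{\pm\infty}\pm m)^\perp$. We prove the following two theorems of Duran and Mas.

\begin{theorem}[{\cite[Theorem 1.2]{DM}}]\label{thm:strong}
For all $\lambda\in\C\setminus\R$ and $f\in L^2(\Omega)^4$,
\[
\lim_{\tau\to\pm\infty}\|R_\tau(\lambda)f-R_{\pm\infty}(\lambda)f\|=0.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{DM}}]\label{thm:norm}
For every $\lambda\in\C\setminus\R$ there is $C=C(\Omega,m,\lambda)$ such that
\[
\big\|P_\pm\big(R_\tau(\lambda)-R_{\pm\infty}(\lambda)\big)\big\|\leq Ce^{\mp\tau}\quad\text{for all }\tau\in\R.
\]
In particular, the left-hand side tends to zero as $\tau\to\pm\infty$.
\end{theorem}

In \cite{DM} the second theorem is stated as a limit, and the rate appears in its proof. Remarks~\ref{rk:no_norm} and~\ref{rk:sharp} show that the projection cannot be dropped and that the rate cannot be improved.

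The two theorems have separate proofs in \cite{DM}. The first is obtained from strong graph convergence, and rests on the density of $H^1(\Omega)^2$ in the maximal domain of $T$, taken from \cite{OBV}. A variant through weak convergence, which also needs a density argument, is outlined in \cite[Section 1.2]{DM}. For the second theorem, the difference of resolvents is written as a boundary pairing. This pairing is estimated with the $H^{-1/2}(\partial\Omega)$ trace theorem of \cite{OBV} and with an $H^1$ estimate on $\Dom(\Dirac_{+\infty})\cap\ker(\Dirac_{+\infty}+m)^\perp$. The latter is derived from volume and layer potentials and from $H^2$ regularity for the Dirichlet Laplacian. Analogous theorems for a second order operator in the plane appear in \cite{Duran}. We know of no other proof of Theorem~\ref{thm:norm}.

Of the tools just listed we keep only $H^2$ regularity. Our starting point is that both resolvents are right inverses of $D-\lambda$. Hence $(u,v)^\intercal:=(R_\tau(\lambda)-R_{+\infty}(\lambda))f$ solves $(D-\lambda)(u,v)^\intercal=0$, that is,
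\begin{equation}\label{eq:system}
Tu=(\lambda+m)v
\quad\text{and}\quad
Tv=(\lambda-m)u\quad\text{in }\Omega.
\end{equation}
It is therefore enough to control $u$. By duality, this only involves data of the form $(g,0)^\intercal$, for which the zigzag equation is an ordinary Dirichlet problem. We estimate $u$ in this way in Section~\ref{s:upper}. The first equation in \eqref{eq:system} then gives Theorem~\ref{thm:strong} in Section~\ref{s:strong}, and the second gives Theorem~\ref{thm:norm} in Section~\ref{s:norm}. Section~\ref{s:soft}, which is not needed for these proofs, shows that $H^2$ regularity can also be avoided if one gives up the rate.

Several individual steps are known. Correcting the upper component by a term of size $e^{-\tau}$ to meet the boundary condition is the device used in \cite[Section 2]{DM}, there applied to $H^1$ approximations of arbitrary elements of $\Dom(\Dirac_{+\infty})$. The link between $\Dirac_{\pm\infty}$ and the Dirichlet Laplacian underlies \cite{Holzmann}. The passage from weak to strong resolvent convergence is standard \cite[Lemma 6.37]{Teschl}, and the splitting of $v$ in Section~\ref{s:norm} is the Bergman--Hodge decomposition of Clifford analysis \cite{GS}. Our contribution is the reduction of both theorems to the upper component.

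\subsection{Notation and conventions}

We write $\langle\cdot,\cdot\rangle$ for the scalar product in $L^2(\Omega)^d$, linear in the first entry, and $\|\cdot\|$ for its norm and for the corresponding operator norm. Constants $C$ depend only on $\Omega$, $m$, and $\lambda$. By the definition of distributional derivatives and of $H^1_0(\Omega)$,
\begin{equation}\label{eq:parts}
\langle Tq,\phi\rangle=\langle q,T\phi\rangle
\quad\text{whenever }q,Tq\in L^2(\Omega)^2\text{ and }\phi\in H^1_0(\Omega)^2.
\end{equation}
The Dirichlet Laplacian in $L^2(\Omega)^2$ is denoted by $-\Delta_D$, and $\Lambda>0$ is its lowest eigenvalue. The regularity theorem mentioned above \cite[Section 6.3.2, Theorem 4]{Evans} states that every $w\in\Dom(-\Delta_D)$ belongs to $H^2(\Omega)^2$, with
\begin{equation}\label{eq:H2}
\|w\|_{H^2(\Omega)^2}\leq C(\|w\|+\|\Delta w\|).
\end{equation}

The unitary map $U(u,v)^\intercal:=(v,-u)^\intercal$ anticommutes with $D$ and sends $\Dom(\Dirac_\tau)$ onto $\Dom(\Dirac_{-\tau})$ for all $\tau\in\R\cup\{\pm\infty\}$. Thus $R_{-\tau}(\lambda)=-UR_\tau(-\lambda)U^{-1}$ and $P_-=UP_+U^{-1}$, and it suffices to prove the theorems for the sign $+$. From now on,
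\[
W_\tau(\lambda):=R_\tau(\lambda)-R_{+\infty}(\lambda)
\quad\text{and}\quad
\Pi(u,v)^\intercal:=(u,0)^\intercal.
\]

\section{Convergence of the upper component in operator norm}\label{s:upper}

Both theorems will follow from the next estimate.

\begin{lemma}\label{l:key}
For every $\lambda\in\C\setminus\R$ there is $C$ such that $\|\Pi W_\tau(\lambda)\|\leq Ce^{-\tau}$ for all $\tau\in\R$.
\end{lemma}

\begin{proof}
The adjoint of $\Pi W_\tau(\overline\lambda)$ is $W_\tau(\lambda)\Pi$, and $\lambda\in\C\setminus\R$ is arbitrary. Hence it is enough to show that $\|W_\tau(\lambda)f\|\leq Ce^{-\tau}\|g\|$ for $f=(g,0)^\intercal$ with $g\in L^2(\Omega)^2$.

Since $\lambda^2-m^2\notin[0,+\infty)$, we can set $w:=(-\Delta_D+m^2-\lambda^2)^{-1}g\in H^1_0(\Omega)^2$, and \eqref{eq:H2} gives $\|w\|_{H^2(\Omega)^2}\leq C\|g\|$. As $\partial\Omega$ is $C^2$, we can fix a vector field $N$ of class $C^1$ on $\overline\Omega$ with $N=\nu$ on $\partial\Omega$. Define two elements of $H^1(\Omega)^4$ by
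\[
\varphi:=(D+\lambda)\begin{pmatrix}w\\0\end{pmatrix}=\begin{pmatrix}(\lambda+m)w\\Tw\end{pmatrix}
\quad\text{and}\quad
\zeta:=\begin{pmatrix}-i(\sigma\cdot N)Tw\\0\end{pmatrix}.
\]
Then $(D-\lambda)\varphi=(D^2-\lambda^2)(w,0)^\intercal=f$. Because $w$ vanishes on $\partial\Omega$, we have
\[
\varphi\in\Dom(\Dirac_{+\infty})
\quad\text{and}\quad
\varphi+e^{-\tau}\zeta\in\Dom(\Dirac_\tau).
\]
Therefore $\varphi=R_{+\infty}(\lambda)f$ and $\varphi+e^{-\tau}\zeta=R_\tau(\lambda)\big(f+e^{-\tau}(D-\lambda)\zeta\big)$. Subtracting,
\begin{equation}\label{eq:formula}
W_\tau(\lambda)f=e^{-\tau}\big(\zeta-R_\tau(\lambda)(D-\lambda)\zeta\big).
\end{equation}
The claim follows from $\|R_\tau(\lambda)\|\leq|\im\lambda|^{-1}$ and $\|\zeta\|_{H^1(\Omega)^4}\leq C\|w\|_{H^2(\Omega)^2}\leq C\|g\|$.
\end{proof}

\section{Strong convergence of the resolvents}\label{s:strong}

Here we use the first equation in \eqref{eq:system}.

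\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Write $(u_\tau,v_\tau)^\intercal:=W_\tau(\lambda)f$ and let $\tau\to+\infty$. Lemma~\ref{l:key} gives $\|u_\tau\|\to0$. By \eqref{eq:system} and \eqref{eq:parts},
\[
(\lambda+m)\langle v_\tau,\phi\rangle=\langle u_\tau,T\phi\rangle\to0
\quad\text{for all }\phi\in C_c^\infty(\Omega)^2.
\]
Since $\lambda+m\neq0$ and $\|v_\tau\|\leq2|\im\lambda|^{-1}\|f\|$, it follows that $v_\tau\to0$ weakly in $L^2(\Omega)^2$. Thus $R_\tau(\lambda)f\to R_{+\infty}(\lambda)f$ weakly. The norms converge as well, because self-adjointness yields
\[
\|R_\tau(\lambda)f\|^2=\frac{\im\langle R_\tau(\lambda)f,f\rangle}{\im\lambda}
\ \longrightarrow\
\frac{\im\langle R_{+\infty}(\lambda)f,f\rangle}{\im\lambda}=\|R_{+\infty}(\lambda)f\|^2.
\]
Hence the convergence is strong.
\end{proof}

\section{Norm convergence of the projected resolvents}\label{s:norm}

We now use the second equation in \eqref{eq:system}.

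\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Given $f\in L^2(\Omega)^4$, write $(u,v)^\intercal:=W_\tau(\lambda)f$ and set
\[
h:=(-\Delta_D)^{-1}u
\quad\text{and}\quad
v_0:=v-(\lambda-m)Th.
\]
Since $T^2h=u$, \eqref{eq:system} gives $Tv_0=0$. Hence $(0,v_0)^\intercal\in\ker(\Dirac_{+\infty}+m)$, and so
\[
P_+W_\tau(\lambda)f=P_+\big(u,(\lambda-m)Th\big)^\intercal.
\]
By \eqref{eq:parts}, $\|Th\|^2=\langle u,h\rangle\leq\Lambda^{-1}\|u\|^2$. As $\|u\|=\|\Pi W_\tau(\lambda)f\|$, we obtain
\begin{equation}\label{eq:reduction}
\|P_+W_\tau(\lambda)\|\leq\big(1+\Lambda^{-1}|\lambda-m|^2\big)^{1/2}\,\|\Pi W_\tau(\lambda)\|,
\end{equation}
and Lemma~\ref{l:key} finishes the proof.
\end{proof}

Both theorems are now proven. The next two remarks show that they are optimal.

\begin{remark}\label{rk:no_norm}
As observed in \cite{DM}, norm resolvent convergence fails. Indeed, $R_\tau(\lambda)$ maps $L^2(\Omega)^4$ into $H^1(\Omega)^4$ for $\tau\in\R$, so it is compact by the closed graph and Rellich theorems. The space $\ker(\Dirac_{+\infty}+m)$ contains $(0,0,(x_1+ix_2)^k,0)^\intercal$ for every integer $k\geq0$, and $R_{+\infty}(\lambda)$ acts on it as $-(\lambda+m)^{-1}$. Testing on an orthonormal sequence in this space gives $\|W_\tau(\lambda)\|\geq|\lambda+m|^{-1}$ for all $\tau\in\R$.
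\end{remark}

\begin{remark}\label{rk:sharp}
The rate in Theorem~\ref{thm:norm} is sharp. Take $\rho\in C^2(\overline\Omega)$ with $\rho=0$ and $\nabla\rho=\nu$ on $\partial\Omega$, and choose $g$ in the proof of Lemma~\ref{l:key} so that $w=(\rho,0)^\intercal$. By \eqref{eq:formula} and Theorem~\ref{thm:strong}, $e^\tau W_\tau(\lambda)f$ tends to $\zeta-R_{+\infty}(\lambda)(D-\lambda)\zeta$ as $\tau\to+\infty$. The upper component of this limit lies in $H^1(\Omega)^2$ and has trace $-i(\sigma\cdot\nu)Tw=(-1,0)^\intercal$, so it is not zero. On the other hand, if $(u,v)^\intercal\in\ker(\Dirac_{+\infty}+m)$, then $u\in H^1_0(\Omega)^2$ and $-\Delta u=T^2u=0$, whence $u=0$. Thus $\Pi=\Pi P_+$, and
\[
\liminf_{\tau\to+\infty}e^\tau\|P_+W_\tau(\lambda)f\|\geq\lim_{\tau\to+\infty}e^\tau\|\Pi W_\tau(\lambda)f\|>0.
\]
\end{remark}

\section{Convergence without elliptic regularity}\label{s:soft}

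The proofs of Theorem~\ref{thm:strong} and of \eqref{eq:reduction} use neither \eqref{eq:H2} nor the smoothness of $\partial\Omega$, except through Lemma~\ref{l:key}. Apart from the rate, both theorems therefore follow from $\|\Pi W_\tau(\lambda)\|\to0$ alone. We close with a compactness proof of this limit. It uses the fact that rescaling one component turns $\Dom(\Dirac_\tau)$ into $\Dom(\Dirac_0)$, which was noticed in \cite[Lemma 4.5]{DM} and developed in \cite{DP} for other purposes. Recall from \cite{Holzmann} that $\Dirac_{\pm\infty}$ are self-adjoint on any open set.

\begin{lemma}\label{l:soft}
Let $\Omega$ be a bounded Lipschitz domain such that $\Dirac_\tau$, with the domain in $H^1(\Omega)^4$ given above, is self-adjoint for all $\tau\in\R$. Then $\lim_{\tau\to+\infty}\|\Pi W_\tau(\lambda)\|=0$ for all $\lambda\in\C\setminus\R$.
\end{lemma}

\begin{proof}
The space $\Dom(\Dirac_0)$ is closed in $H^1(\Omega)^4$ and complete in the graph norm of $\Dirac_0$. By the open mapping theorem, the two norms are equivalent on it.

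Let $\tau_n\to+\infty$ and $\|f_n\|\leq1$, and write $(u_n,v_n)^\intercal:=W_{\tau_n}(\lambda)f_n$. It suffices to show that $\|u_n\|\to0$ along a subsequence. Let $b_n$ be the lower component of $R_{\tau_n}(\lambda)f_n$. The upper component of $R_{+\infty}(\lambda)f_n$ belongs to $H^1_0(\Omega)^2$, so $u_n\in H^1(\Omega)^2$ and $u_n=-ie^{-\tau_n}(\sigma\cdot\nu)b_n$ on $\partial\Omega$. In other words,
\[
\chi_n:=(u_n,e^{-\tau_n}b_n)^\intercal\in\Dom(\Dirac_0).
\]
Since $\|R_\tau(\lambda)\|\leq|\im\lambda|^{-1}$ and $DR_\tau(\lambda)=1+\lambda R_\tau(\lambda)$, the sequences $u_n$, $v_n$, $b_n$, $Tu_n$, $Tb_n$ are bounded in $L^2(\Omega)^2$. Hence $\chi_n$ is bounded in the graph norm, and thus in $H^1(\Omega)^4$.

Along a subsequence, $v_n$ converges weakly in $L^2(\Omega)^2$ to some $v$, and $\chi_n$ converges weakly in $H^1(\Omega)^4$ and strongly in $L^2(\Omega)^4$ to an element of $\Dom(\Dirac_0)$. This element has the form $(u,0)^\intercal$, because $e^{-\tau_n}\|b_n\|\to0$. Its boundary condition then says that $u\in H^1_0(\Omega)^2$. The system \eqref{eq:system} passes to the limit in the sense of distributions, so $(u,v)^\intercal\in\ker(\Dirac_{+\infty}-\lambda)=\{0\}$. Therefore $\|u_n\|\to\|u\|=0$.
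\end{proof}

Every bounded convex domain satisfies the hypothesis of Lemma~\ref{l:soft}, by \cite{Pankrashkin} and \cite[Theorem 4.2]{DP}. Consequently, Theorem~\ref{thm:strong} and the limit in Theorem~\ref{thm:norm} also hold on such domains, with no smoothness assumption on the boundary.

\end{document}
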